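\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newcommand{\eps}{\varepsilon}

\title{Sharp remainders and best constants in the Tauberian theorem for Ingham's summation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find the exact order of the remainder in Zacharovas's Tauberian theorem for Ingham summability, for every monotone majorant in the Tauberian condition. The upper bound has an elementary proof. We also characterize all logarithmic rates of convergence and locate the best Tauberian constants within five percent. Under the Riemann hypothesis, a proof of which has recently been announced, we obtain these constants exactly, as well as the best exponent for power savings. An application to multiplicative functions is included.
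\end{abstract}

\section{Introduction}

An arithmetical function can be written in exactly one way as $f(m)=\sum_{k|m}a_k$, and then
\[
A(x):=\sum_{m\le x}f(m)=\sum_{k\le x}a_k\left[\frac xk\right].
\]
The existence of the mean value $\lim A(n)/n$ is thus a question about the complex numbers $a_k$. By a theorem of Wintner, absolute convergence of $\sum a_k/k$ is sufficient. Plain convergence is not \cite{hardy}, but Axer showed that it becomes sufficient when $\sum_{k\le n}|a_k|=O(n)$; see \cite{postnikov}. Zacharovas \cite{Z} found a complete criterion in terms of
\[
S(x)=\sum_{k\le x}a_k\left[\frac xk\right]\log k,\qquad g(s)=\sum_{m=1}^\infty\frac{a_m}{m^s}.
\]
The series converges for $s>1$ as soon as $S(x)\ll_\eps x^{1+\eps}$ for all $\eps>0$. In that case we put
\[
R_n=\frac{A(n)}n-g\Bigl(1+\frac1{\log n}\Bigr).
\]

\begin{thmabc}[Zacharovas, \cite{Z}]\label{TZ}
If $S(n)=o(n\log n)$, then $R_n\to0$. Moreover, $A(n)/n\to C$ if and only if $S(n)=o(n\log n)$ and $g(s)\to C$ as $s\downarrow1$.
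\end{thmabc}

The quantitative version \cite[Theorem 2.5]{Z} gives $R_n\ll(\log n)^{\lambda-1}$ when $S(n)\ll n\log^\lambda n$ with $\lambda>0$. We know of no later improvement. Our first result determines the worst case for an arbitrary monotone majorant.

\begin{thm}\label{Torder}
Let $\Phi(k)\ge0$ be nondecreasing for $k\ge2$, with $\Phi(k)\ll_\eps k^{1+\eps}$ for all $\eps>0$. Then for $n\ge n_0$
\[
\sup|R_n|\asymp\frac{\Phi(n)}{n\log n}+\frac1{\log n}\sum_{k=2}^\infty\frac{\Phi(k)}{k^{2+1/\log n}\log(nk)},
\]
where the supremum is over all sequences with $|S(k)|\le\Phi(k)$ for $k\ge2$. The number $n_0$ and the implied constants are absolute, and the upper bound holds for all $n\ge2$.
\end{thm}

The choice $\Phi(k)=\max_{j\le k}|S(j)|$ recovers the first assertion of Theorem \ref{TZ}. If $S(n)\ll n\log^\lambda n$, we obtain the best possible bounds
\[
R_n\ll\begin{cases}(\log n)^{\lambda-1},&\lambda>-1,\\ (\log n)^{-2}\log\log n,&\lambda=-1,\\ (\log n)^{-2},&\lambda<-1.\end{cases}
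\]
So the accuracy of the approximation by $g(1+1/\log n)$ stops at $\log^{-2}n$. There is no such barrier for the distance to the limit, and the criterion of Theorem \ref{TZ} has a counterpart for every logarithmic rate.

\begin{thm}\label{Trates}
Let $\nu>0$. We have $A(x)=Cx+O(x/\log^\nu x)$ for some $C$ if and only if
\begin{equation}\label{osc}
\frac{S(y)}y-\frac{S(x)}x\ll(\log x)^{1-\nu}\qquad(2\le x\le y\le x^2).
\end{equation}
In that case $C=\lim_{s\downarrow1}g(s)$.
\end{thm}

For $\nu<1$ condition \eqref{osc} says that $S(x)\ll x\log^{1-\nu}x$. For $\nu>1$ it says that $S(x)=cx+O(x\log^{1-\nu}x)$ with some $c$.

Next we ask for the best constants. For $\lambda>-1$ let $K_\lambda$ be the least number such that
\[
\limsup_{n\to\infty}\frac{|R_n|}{(\log n)^{\lambda-1}}\le K_\lambda\limsup_{n\to\infty}\frac{|S(n)|}{n\log^\lambda n}
\]
whenever $S(n)\ll n\log^\lambda n$. Let $K^*$ be the least number such that
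\[
\limsup_{n\to\infty}\Bigl|\frac{A(n)}n-C\Bigr|\le K^*\limsup_{n\to\infty}\frac{|S(n)|}{n\log n}
\]
whenever $S(n)\ll n\log n$ and $g(s)\to C$ as $s\downarrow1$. Thus $K_1$ and $K^*$ correspond to the two assertions of Theorem \ref{TZ}. Put $h(u)=(1+u)e^{-u}$ and
\[
\kappa_\lambda(b)=1+\int_0^b(1-h(u))u^{\lambda-2}du+\int_b^1u^{\lambda-2}du+\int_b^\infty h(u)u^{\lambda-2}du.
\]
In particular $\kappa_1(b)=\gamma+2e^{-b}+2\int_b^\infty e^{-u}du/u$, where $\gamma$ is Euler's constant.

Let $N(\sigma,T)$ count the zeros of $\zeta$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$. Guth and Maynard \cite{GM} proved that
\begin{equation}\label{density}
N(\sigma,T)\ll_\eps T^{D(1-\sigma)+\eps}\qquad(1/2\le\sigma\le1)
\end{equation}
with $D=30/13$. The density hypothesis is the case $D=2$.

\begin{thm}\label{Tconst}
For every $\lambda>-1$ we have, unconditionally,
\[
\kappa_\lambda(\tfrac12)\le K_\lambda\le\kappa_\lambda(\tfrac{13}{28}),\qquad 1+\log2\le K^*\le1+\log\tfrac{28}{13}.
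\]
In particular $2.909<K_1<3.046$ and $1.693<K^*<1.768$. Under the density hypothesis,
\[
K_\lambda=\kappa_\lambda(\tfrac12),\qquad K_1=2.9098\ldots,\qquad K^*=1+\log2.
\]
\end{thm}

Logarithmic savings pass from $S$ to $A$ without loss. Of a power saving, exactly one half survives.

\begin{thm}\label{Tpower}
Let $0\le\theta<1$. Under the Riemann hypothesis, $S(x)=cx+O(x^\theta)$ implies that for some $C$ and all $\eps>0$
\[
A(x)=Cx+O\bigl(x^{(1+\theta)/2+\eps}\bigr).
\]
Unconditionally, $(1+\theta)/2$ cannot be replaced by a smaller number, and the validity of the implication for $\theta=0$ is equivalent to the Riemann hypothesis.
\end{thm}

A proof of the Riemann hypothesis, with a Lean formalization, was announced in November 2026 \cite{RH}. It would remove the hypotheses from Theorems \ref{Tconst} and \ref{Tpower}. We have not checked that proof, and no statement made here without a hypothesis depends on it.

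For completely multiplicative $f$ with $|f|\le1$, Zacharovas \cite[Theorem 1.3]{Z} bounded the distance between the mean value and the Euler product by $O_\alpha(\mu_n(\alpha))$ for each $\alpha>1$, where
\[
\mu_n(\alpha)=\Bigl(\frac1{\log n}\sum_{p\le n}\frac{|f(p)-1|^\alpha}p\log p\Bigr)^{1/\alpha}.
\]
Related estimates obtained by Hal\'asz's method are cited there. Theorem \ref{Torder} reaches the endpoint.

\begin{thm}\label{Tmult}
If $f$ is completely multiplicative and $|f|\le1$, then for $n\ge2$, with an absolute constant,
\[
\frac1n\sum_{m\le n}f(m)-\prod_{p\le n}\frac{1-1/p}{1-f(p)/p}\ll\mu_n(1).
\]
The same estimate with $\mu_n(\alpha)$ is false for every $0<\alpha<1$.
\end{thm}

It is pointed out in \cite{Z} that the proof of Theorem \ref{TZ} is not elementary, because it uses primes in short intervals. We keep the basic identity of \cite{Z}, but estimate its weights by a sieve. As a result the upper bound in Theorem \ref{Torder} does not even require the prime number theorem.

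In the language of divergent series, $A(n)/n\to C$ means that $\sum a_k/k$ is summable by Ingham's method \cite{ingham}, and Theorem \ref{TZ} is an analog of Tauber's second theorem. The best constant in the latter is $\kappa_1(1)=1.7517\ldots$ \cite{hartman}; see \cite{agnew} for the general technique and \cite{jukes} for other Tauberian constants in number theory. In Theorem \ref{Tconst} the argument $1$ becomes $1/2$, because beyond $k=n^{1/2+\eps}$ the Ingham mean essentially sees $S(k)$ only at the sparse points $k=[n/m]$.

\section{Proofs}

We write $\Lambda$ for the von Mangoldt function and $\Psi(x)=\sum_{m\le x}\Lambda(m)$. Throughout, $D\in[2,30/13]$ is a number for which \eqref{density} holds, and $B$ is an arbitrarily large fixed number. Implied constants may depend on fixed parameters such as $B,b,\eps,\lambda$, but never on $t$. We use the following known results.

\begin{thm}\label{Tknown}
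\begin{enumerate}
\item[(a)] {\rm(Fundamental lemma of the sieve, \cite[Chapter 6]{IK}.)} Let $z>1$, $u\ge1$, and let $\mathcal P$ be a set of primes less than $z$. The number of integers in an interval $I$ with no prime factor in $\mathcal P$ is
\[
|I|\prod_{p\in\mathcal P}(1-1/p)\,\bigl(1+O(e^{-u})\bigr)+O(z^u).
\]
\item[(b)] {\rm(\cite[Chapter 11 and Theorem 12.1]{montgomery}.)} For $T\ge10$, the zeros of $\zeta$ with $|\Im\rho|\le T$ satisfy $1-\Re\rho\gg(\log T)^{-2/3}(\log\log T)^{-1/3}$, and $N(\sigma,T)\ll T^{2(1-\sigma)/\sigma}\log^{14}T$ for $4/5\le\sigma\le1$.
\item[(c)] {\rm(Classical; a weak form of \cite[Corollary 1.3]{GM}.)} If $X\ge2$ and $X^{2/3}\le H\le X$, then $\Psi(X+H)-\Psi(X)=H+O(H/\log^BX)$.
\item[(d)] {\rm(Littlewood, see \cite[Chapter VII]{hardy}.)} If $e_k\ll1/(k\log k)$ and $\sum e_kk^{-\delta}$ has a limit as $\delta\downarrow0$, then $\sum e_k$ converges to that limit.
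\end{enumerate}
\end{thm}

Following \cite{Z}, for $t>0$ we put
\[
f_t(m)=\sum_{d|m}\frac{\mu(d)}{d^t}=\prod_{p|m}(1-p^{-t}),\qquad F_t(x)=\sum_{m\le x}f_t(m).
\]
Let $E_t(x)=F_t(x)-x/\zeta(1+t)$, and let $E_t(I)=E_t(x')-E_t(x)$ for an interval $I=(x,x']$. For $k\ge2$ and $\delta\ge0$ define
\begin{align*}
w_{n,k}&=\frac1n\int_0^\infty\Bigl(\frac{F_t(n/k)}{k^t}-\frac{F_t(n/(k+1))}{(k+1)^t}\Bigr)dt,\\
v_k(\delta)&=\int_\delta^\infty\Bigl(\frac1{k^{1+t}}-\frac1{(k+1)^{1+t}}\Bigr)\frac{dt}{\zeta(1+t)},\qquad v_k=v_k(0).
\end{align*}
These numbers are nonnegative, $w_{n,n}=1/(n\log n)$, and $w_{n,k}=0$ for $k>n$. Sums involving them run over $k\ge2$. The next lemma restates \cite[Lemmas 2.3 and 2.4]{Z}.

\begin{lem}\label{Lid}
The numbers $a_1,S(2),S(3),\dots$ can be prescribed arbitrarily, and
\[
A(n)/n=a_1+\sum_kw_{n,k}S(k).
\]
If $S(k)\ll_\eps k^{1+\eps}$ for all $\eps>0$, then $g(1+\delta)=a_1+\sum_kv_k(\delta)S(k)$ for $\delta>0$.
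\end{lem}

\begin{proof}
Let $s_k=S(k)-S(k-1)=\sum_{d|k}a_d\log d$, so that $s_1=0$. M\"obius inversion gives $a_m\log m=\sum_{kd=m}s_k\mu(d)$, which proves the first claim. It also gives
\[
A(n)-na_1=\sum_{k=2}^ns_k\sum_d\frac{\mu(d)}{\log kd}\Bigl[\frac n{kd}\Bigr]=\sum_{k=2}^ns_k\int_0^\infty\frac{F_t(n/k)}{k^t}\,dt,
\]
and we sum by parts. Under the growth condition $\sum s_kk^{-s}$ converges for $s>1$. Multiplying by the absolutely convergent series for $1/\zeta(s)$, we get
\[
-g'(s)=\frac1{\zeta(s)}\sum_kS(k)\bigl(k^{-s}-(k+1)^{-s}\bigr).
\]
It remains to integrate over $s>1+\delta$.
\end{proof}

Since $t/(1+t)<1/\zeta(1+t)<t$, the integrand of $v_k(\delta)$ lies between $t(k+1)^{-2-t}$ and $t(1+t)k^{-2-t}$. Hence for $0\le\delta\le2$
\begin{equation}\label{v1}
v_k(\delta)\asymp\frac{h(\delta\log k)}{k^2\log^2k},\qquad
v_k(\delta)=\frac{h(\delta\log k)}{k^2\log^2k}\Bigl(1+O\Bigl(\delta+\frac1{\log k}\Bigr)\Bigr),
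\end{equation}
and also
\begin{equation}\label{v2}
v_k-v_k(1/\log n)\asymp\frac1{k^2\log^2n}\qquad(2\le k\le n).
\end{equation}

\begin{lem}\label{Lsieve}
For $y\ge2$, $t>0$ and any interval $I\subset(0,y]$,
\begin{equation}\label{sieve}
E_t(I)\ll\frac{|I|}{(1+t\log y)^2\log y}+y^{1/4}.
\end{equation}
Moreover $F_t(x)=1+O(tx)$ for $x\ge1$.
\end{lem}

\begin{proof}
Suppose first that $r=\sqrt{t\log y}\ge4$. Put $z=y^{1/r}$, so that $z^{-t}=e^{-r}$. Form a random set $\mathcal P$ by including each prime $p<z$ independently with probability $p^{-t}$. The probability that $m$ has no prime factor in $\mathcal P$ is
\[
f^*(m)=\prod_{p|m,\ p<z}(1-p^{-t}).
\]
Taking expectations in Theorem \ref{Tknown}(a) with $u=r/4$, we obtain
\[
\sum_{m\in I}f^*(m)=|I|\prod_{p<z}(1-p^{-1-t})\,\bigl(1+O(e^{-r/4})\bigr)+O(y^{1/4}).
\]
An integer $m\le y$ has at most $r$ prime factors $p\ge z$, so $f_t(m)=f^*(m)(1+O(re^{-r}))$. By Mertens' estimate,
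\[
\sum_{p\ge z}p^{-1-t}\le\sum_{j\ge1}e^{-jr}\sum_{z^j\le p<z^{j+1}}\frac1p\ll e^{-r},
\]
so the product over $p<z$ equals $(1+O(e^{-r}))/\zeta(1+t)$. Therefore $E_t(I)\ll|I|te^{-r/4}+y^{1/4}$, which implies \eqref{sieve}.

Both $\sum_{m\in I}f_t(m)$ and $|I|/\zeta(1+t)$ increase with $t$, and both are $O(|I|/\log y+y^{1/4})$ when $r=4$. This settles the case $r<4$.

For the last claim we may assume $x\ge2$. If $t\ge t_0=1/\log x$, it follows from \eqref{sieve}. If $t<t_0$, then $1-p^{-t}\le t\log p\le e(t/t_0)(1-p^{-t_0})$ for $p\le x$. Using this for one prime factor of $m$ and monotonicity for the others, we get $f_t(m)\le e(t/t_0)f_{t_0}(m)$ for $2\le m\le x$. Now sum over $m$.
\end{proof}

The next lemma is not needed for the upper bound in Theorem \ref{Torder}. It adapts the zero-density method for short intervals of Hooley, Huxley and Ramachandra (see \cite{ramachandra}), with uniformity in $t$.

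\begin{lem}\label{Lzeros}
Let $y\ge2$ and $t>0$, and let $J_1,\dots,J_q\subset(0,y]$ be disjoint intervals. If $q\le y^\vartheta$ with a fixed $0\le\vartheta<2/D$, then
\[
\sum_{j\le q}|E_t(J_j)|\ll y/\log^By.
\]
Under the Riemann hypothesis the sum is $O((qy)^{1/2}y^\eps)$ for all $q\le y$.
\end{lem}

\begin{proof}
Let $\eps$ be small and $y$ large. The numbers $c_m=f_t(m)-1/\zeta(1+t)$ lie in $[-1,1]$, and their Dirichlet series
\[
Z(s)=\zeta(s)\Bigl(\frac1{\zeta(s+t)}-\frac1{\zeta(1+t)}\Bigr)
\]
is regular at $s=1$. Put
\[
P(\tau)=\sum_mc_me^{-m/y}m^{-i\tau}=\frac1{2\pi i}\int_{\Re s=2}Z(s+i\tau)\Gamma(s)y^s\,ds.
\]
For $|\tau|\le y^2$ define $\Delta=\Delta(\tau)$ by letting $1-\Delta$ be the largest among $1/2$ and the real parts of the zeros with $|\Im\rho-\tau|\le2\log^2y$. Theorem \ref{Tknown}(b) gives $\Delta\ge(\log y)^{-3/4}$, so $\log\log y=o(\Delta\log y)$. We claim that
\begin{equation}\label{Zbound}
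Z(\sigma+i\xi)\ll y^{\eps\Delta}\qquad\bigl(\sigma\ge1-(1-\eps)\Delta,\ \ |\xi-\tau|\le\log^2y\bigr).
\end{equation}
For $|\xi|\le5$ this holds because $1/\zeta$ and its derivative are bounded on $\Re s\ge1/2$, $|\Im s|\le5$.

For $|\xi|>5$ consider discs centred at $1+\Delta+i\xi$. In the open disc of radius $2\Delta$ the function $\log\zeta$ is regular. Its real part there is at most $O(\Delta\log y)$, since $\zeta\ll|\xi|^\Delta\log|\xi|$. In the half-plane $\Re s\ge1+\Delta/2$, which contains the disc of radius $\Delta/2$, we have $\log\zeta\ll\log\log y$. The Borel--Carath\'eodory theorem gives $\log\zeta\ll\Delta\log y$ in the disc of radius $(2-\eps/2)\Delta$. The three circles theorem then gives $\log\zeta=o(\Delta\log y)$ in the disc of radius $(2-\eps)\Delta$. So this last bound holds at both $\sigma+i\xi$ and $\sigma+t+i\xi$, and \eqref{Zbound} follows.

Moving the part $|\Im s|\le\log^2y$ of the contour to $\Re s=1-(1-\eps)\Delta$, we conclude that
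\begin{equation}\label{Pbound}
P(\tau)\ll y^{1-(1-2\eps)\Delta(\tau)}\qquad(|\tau|\le y^2).
\end{equation}

Let $G(u)$ be the sign of $\sum_{m\in J_j}c_m$ if $u\ge0$ and $e^u\in J_j$, and let $G(u)=0$ elsewhere. Fix a smooth probability density $\varphi$ supported in $[-1,1]$. For $1\le T\le y$ let $\widetilde G$ be the convolution of $G$ with $T\varphi(Tu)$. Then $\widetilde G(\log m)=G(\log m)$ for all but $O(qy/T)$ integers $m$.

The function $V(u)=\widetilde G(u)\exp(e^u/y)$ is supported in $[-1,1+\log y]$. It satisfies $V^{(j)}\ll_jT^j$ and $\int|V'|\ll q$. Put $\widehat V(\tau)=\int V(u)e^{i\tau u}du$ and $U=Ty^\eps$. By Fourier inversion,
\begin{equation}\label{fourier}
\sum_{j\le q}|E_t(J_j)|=\sum_mc_mG(\log m)+O(q)\ll\int_{-U}^U|\widehat VP|\,d\tau+\frac{qy}T.
\end{equation}
Here $|\tau|>U$ contributed $O(1)$, since $P\ll y$ and $\widehat V(\tau)\ll_j(T/|\tau|)^j\log y$.

For the first assertion take $T=y^{\vartheta+\eps}$, with $\eps$ so small that $U^{D+\eps}\le y^{2-5\eps}$. Using Theorem \ref{Tknown}(b) near $\sigma=1$ and \eqref{density} elsewhere, we have $N(\sigma,2U)\ll y^{(2-5\eps)(1-\sigma)}\log^{14}y$. Divide the zeros into vertical strips of width $1/\log y$. Then \eqref{Pbound} gives
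\begin{align*}
\int_{-U}^U|P|^2d\tau&\ll Uy^{1+2\eps}+y^2\log^2y\sum_{\Re\rho>1/2,\ |\Im\rho|\le2U}y^{-(2-4\eps)(1-\Re\rho)}\\
&\ll y^2(\log y)^{17}\exp\bigl(-\eps(\log y)^{1/4}\bigr).
\end{align*}
As $\int|\widehat V|^2\ll\log y$, Cauchy's inequality in \eqref{fourier} proves the assertion.

Under the Riemann hypothesis take $T=y$. Now $P(\tau)\ll y^{1/2+\eps}$ by \eqref{Pbound}. For $H\ge1$, Plancherel's theorem gives
\[
\int_{H\le|\tau|\le2H}|\widehat V|^2d\tau\ll\int|V(u+1/H)-V(u)|^2du\ll q/H.
\]
Hence $\int_{-U}^U|\widehat V|\ll q^{1/2}\log y$, and \eqref{fourier} completes the proof.
\end{proof}

All the results of the introduction rest on the following description of the weights. Let $Q_n=\{[n/m]:1\le m\le n\}$. At most $n/M$ elements of this set are $\ge M$.

\begin{thm}\label{Tweights}
Let $2\le M\le n$ be integers.
\begin{enumerate}
\item[(i)] $\sum_{M\le k<n}w_{n,k}\ll1/(M\log^2M)$.
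\item[(ii)] $\sum_{M\le k<\min(2M,n)}|w_{n,k}-v_k|\ll1/(M\log^2n)$.
\item[(iii)] If $k\le n$ and $k\notin Q_n$, then $w_{n,k}\ll v_k\,(k/n+1/\log k)$.
\item[(iv)] If $M\le n^b$ with a fixed $b<1$, then $\sum_{k\ge M}(w_{n,k}-v_k)\ll1/(M\log^Bn)$.
\item[(v)] If $M\le n^b$ with a fixed $b<2/(D+2)$, then
\[
\sum_{M\le k<2M}|w_{n,k}-v_k|\ll1/(M\log^Bn).
\]
Under the Riemann hypothesis this sum is $O(n^{-1/2+\eps})$ for $M\le\sqrt n$.
\end{enumerate}
\end{thm}

\begin{proof}
The sum in (i) telescopes, and Lemma \ref{Lsieve} gives
\[
n\sum_{M\le k<n}w_{n,k}=\int_0^\infty\Bigl(\frac{F_t(n/M)}{M^t}-\frac1{n^t}\Bigr)dt
=\frac{\log(n/M)}{\log M\log n}+O\Bigl(\frac n{M\log^2M}\Bigr).
\]
This proves (i), and together with \eqref{v1} it proves (ii) for $M>n^{1/3}$.

Put $I_k=(n/(k+1),n/k]$. By the definitions,
\[
n(w_{n,k}-v_k)=\int_0^\infty\Bigl(\frac{E_t(I_k)}{k^t}+E_t\Bigl(\frac n{k+1}\Bigr)\bigl(k^{-t}-(k+1)^{-t}\bigr)\Bigr)dt.
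\]
Since $k^{-t}-(k+1)^{-t}\le tk^{-1-t}$, we have
\begin{equation}\label{diff}
n|w_{n,k}-v_k|\ll\int_0^\infty\Bigl(|E_t(I_k)|+\frac1k\Bigl|E_t\Bigl(\frac n{k+1}\Bigr)\Bigr|\Bigr)2^{-t/2}dt.
\end{equation}
By \eqref{sieve} with $y=n$ this is $O(n/(k\log n)^2+n^{1/4})$, which proves (ii) for $M\le n^{1/3}$.

If $k\notin Q_n$, then $I_k$ contains no integer. Hence
\[
nw_{n,k}\le\int_0^\infty F_t(n/k)\frac{t\,dt}{k^{1+t}}\ll\frac1{k\log^2k}+\frac n{k^2\log^3k}
\]
by Lemma \ref{Lsieve}, and this is (iii).

The sum in (iv) equals $n^{-1}\int_0^\infty E_t(n/M)M^{-t}dt$, so Lemma \ref{Lzeros} with $q=1$ applies.

For (v), sum \eqref{diff} over $M\le k<2M$ and use Lemma \ref{Lzeros} with $y=n/M$. Take $q=M$ for the first term and $q=1$ for the second. This is permissible because $M\le y^{b/(1-b)}$ and $b/(1-b)<2/D$. In the conditional case we only need $M\le y$.
\end{proof}

From now on (i)--(v) refer to Theorem \ref{Tweights}. A \emph{block} is a range $M\le k<2M$ with $M\ge2$ a power of $2$.

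\begin{proof}[Proof of Theorem \ref{Torder}]
Put $\delta=1/\log n$ and $d_k=|w_{n,k}-v_k(\delta)|$. By Lemma \ref{Lid} the supremum equals $\sum_k\Phi(k)d_k$. For $k>n$, \eqref{v1} gives $d_k\asymp k^{-2-\delta}/(\log n\log(nk))$. It therefore suffices to prove
\begin{equation}\label{goal}
\sum_{k\le n}\Phi(k)d_k\asymp\frac{\Phi(n)}{n\log n}+\frac1{\log^2n}\sum_{k=2}^n\frac{\Phi(k)}{k^2}.
\end{equation}
Note that $d_n\sim1/(n\log n)$.

By (ii) and \eqref{v2}, the terms $k<n$ of a block contribute
\[
\ll\Phi(\min(2M,n))/(M\log^2n).
\]
If $4M\le n$, then $\Phi(2M)/M\ll\sum_{2M\le k<4M}\Phi(k)/k^2$. The remaining $O(1)$ blocks contribute $O(\Phi(n)/(n\log^2n))$. This proves the upper bound.

For the lower bound we show that, with a small absolute $c>0$ and for large $n$,
\begin{equation}\label{lower}
\sum_{M\le k<2M}d_k\gg\frac1{M\log^2n}\qquad(2\le M\le cn).
\end{equation}
If $M\le n^{2/3}$, sum the inequality $d_k\ge(v_k-v_k(\delta))+(w_{n,k}-v_k)$ and use \eqref{v2} and (iv). If $n^{2/3}<M\le cn$, at least half of the block lies outside $Q_n$. For those $k$, (iii) and \eqref{v1} give $w_{n,k}\le v_k(\delta)/2$, and so $d_k\gg1/(k\log n)^2$. This proves \eqref{lower}.

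Since $\Phi(M)/M\gg\sum_{M/2<k\le M}\Phi(k)/k^2$, the left side of \eqref{goal} dominates the terms $k\le cn/2$ on the right. The rest of the right side is $O(\Phi(n)d_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trates}]
Put $\eta(x)=S(x)/x$ and $\omega=\max(1/2,1-\nu)<1$. Assume \eqref{osc}. Applying it along $x,x^2,x^4,\dots$, we get
\begin{equation}\label{chain}
\eta(y)-\eta(x)\ll(\log x)^{1-\nu}(\log y/\log x)^\omega\qquad(2\le x\le y).
\end{equation}
In particular $\eta(y)\ll\log^\omega y$. Thus $C=a_1+\sum v_kS(k)$ converges absolutely. By Lemma \ref{Lid}, $g(s)\to C$ and
\begin{equation}\label{AC}
A(n)/n-C=\sum_k(w_{n,k}-v_k)S(k).
\end{equation}
The sequence whose only nonzero term is $a_2=2/\log2$ has $S(k)=2[k/2]$ and $A(n)=n/\log2+O(1)$. For this sequence \eqref{AC} reads $\sum(w_{n,k}-v_k)\,2[k/2]\ll1/n$. Returning to the given sequence and putting $x=n^{1/3}$, we obtain
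\[
\frac{A(n)}n-C=\sum_k(w_{n,k}-v_k)\bigl(S(k)-2[k/2]\eta(x)\bigr)+O\Bigl(\frac{\log n}n\Bigr).
\]
For $k\le x$ the last bracket is $O(k\log n)$, so these terms contribute $O(\log^{-\nu}n)$ by (v). For $k>x$ it is $O(k(\log n)^{1-\nu}(\log k/\log n)^\omega)$ by \eqref{chain}. Finally, (ii) and \eqref{v1} give
\[
\sum_{k>x}k|w_{n,k}-v_k|\Bigl(\frac{\log k}{\log n}\Bigr)^\omega\ll\frac1{\log n}.
\]
Hence $A(n)/n-C\ll\log^{-\nu}n$.

Conversely, after changing $a_1$ we may assume that $A(x)\ll x/\log^\nu x$. As in \cite{Z}, we sum the identity $\sum_{d|m}a_d\log d=f(m)\log m-\sum_{d|m}\Lambda(d)f(m/d)$. This yields
\[
S(y)=A(y)\log y-\int_1^y\frac{A(u)}u\,du-\sum_{1\le k\le y}A(k)\Bigl(\Psi\Bigl(\frac yk\Bigr)-\Psi\Bigl(\frac y{k+1}\Bigr)\Bigr).
\]
Let $x$ be large and $x\le y\le x^2$. The first two terms are $O(y\log^{1-\nu}x)$. So is the part $k>x^{1/5}$ of the sum, being $\ll y(\log x)^{-\nu}\sum_{d\le y}\Lambda(d)/d$. To the other terms we apply Theorem \ref{Tknown}(c), and find that
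\[
\eta(y)=-\sum_{1\le k\le x^{1/5}}\frac{A(k)}{k(k+1)}+O(\log^{1-\nu}x).
\]
The main term does not depend on $y$, and \eqref{osc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconst}]
Keep the notation $\delta=1/\log n$ and $d_k$, and put $\ell_k=k(\log k)^\lambda(\log n)^{1-\lambda}$. The matrix with entries $\ell_k(w_{n,k}-v_k(\delta))$ maps the sequence $S(k)/(k\log^\lambda k)$ to the sequence $R_n(\log n)^{1-\lambda}$. Its absolute row sums are bounded, by Theorem \ref{Torder}. Each column is $O((\log n)^{-1-\lambda})$ by (ii) and \eqref{v2}, and so tends to zero. Hence, as in \cite{agnew},
\[
K_\lambda=\limsup_{n\to\infty}\sum_k\ell_kd_k.
\]
Indeed, the inequality $\le$ is immediate. For the reverse, choose a sparse sequence of rows realizing the upper limit. Up to $o(1)$, these rows are supported on disjoint finite ranges of $k$. On each range let $S(k)/(k\log^\lambda k)$ be the sign of the corresponding entry.

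For fixed $0<b<1$ and $n\to\infty$ we have
\begin{align}
\sum_{k>n^b}\ell_kv_k(\delta)&\to\int_b^\infty h(u)u^{\lambda-2}du,\label{l1}\\
\sum_{k\le n^b}\ell_k(v_k-v_k(\delta))&\to\int_0^b(1-h(u))u^{\lambda-2}du,\label{l2}\\
\sum_{k\le n^b}\ell_k(w_{n,k}-v_k)&\to0,\label{l3}\\
\sum_{k>n^b}\ell_kw_{n,k}&\to1+\int_b^1u^{\lambda-2}du.\label{l4}
\end{align}
The first two limits follow from \eqref{v1} with $u=\log k/\log n$; in \eqref{l2} the terms $k\le n^\eps$ contribute $O(\eps^{1+\lambda})$ by \eqref{v2}. Partial summation and (iv) give \eqref{l3}. In \eqref{l4} the term $k=n$ equals $1$, the terms $n^{1-\eps}<k<n$ contribute $O(\eps)+o(1)$ by (i), and in the remaining range \eqref{l3} lets us replace $w_{n,k}$ by $v_k$.

If $b<2/(D+2)$, then by (v) the limit \eqref{l3} also holds with absolute values inside the sum. The triangle inequality now gives $K_\lambda\le\kappa_\lambda(b)$.

If $b>1/2$, then the sparseness of $Q_n$ and (iii) give
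\begin{equation}\label{singular}
\sum_{k>n^b,\ k\in Q_n}\ell_kv_k\ll n^{1-2b},\qquad
\sum_{k>n^b,\ k\notin Q_n}\ell_kw_{n,k}\ll\frac1{\log n}.
\end{equation}
Therefore
\[
\sum_{k>n^b}\ell_kd_k=\sum_{k>n^b}\ell_k\bigl(w_{n,k}+v_k(\delta)\bigr)+o(1).
\]
For $k\le n^b$ we use $d_k\ge w_{n,k}-v_k(\delta)$. Then \eqref{l1}--\eqref{l4} yield $K_\lambda\ge\kappa_\lambda(b)$. By continuity,
\[
\kappa_\lambda(1/2)\le K_\lambda\le\kappa_\lambda\bigl(2/(D+2)\bigr).
\]
The number $2/(D+2)$ is $13/28$ for $D=30/13$ and $1/2$ for $D=2$.

We turn to $K^*$ and take $\lambda=1$. Suppose that $S(k)\ll k\log k$ and $g(s)\to C$. Put $e_k=v_kS(k)\ll1/(k\log k)$ and $W(u)=a_1+\sum e_kk^{-u}$. Then
\[
W(u)-uW'(u)-g(1+u)=\sum_kS(k)\bigl(v_kh(u\log k)-v_k(u)\bigr).
\]
By \eqref{v1} the terms are $O(1/(k\log^2k))$ uniformly in $0<u\le2$, and each tends to zero with $u$. Thus $W(u)-uW'(u)\to C$ as $u\downarrow0$, and consequently
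\[
W(u)=u\int_u^\infty\bigl(W(r)-rW'(r)\bigr)\frac{dr}{r^2}\to C.
\]
Theorem \ref{Tknown}(d) gives $a_1+\sum e_k=C$. For $b<2/(D+2)$, Lemma \ref{Lid} and (v) now show that
\[
A(n)/n-C=\sum_{k>n^b}w_{n,k}S(k)+o(1).
\]
By \eqref{l4}, $K^*\le1+\log(1/b)$. Let $b\uparrow2/(D+2)$.

Finally, let $1/2<b<1$ and choose integers $n_j\ge2$ with $n_{j+1}^b>n_j$. Put $a_1=0$. Put $S(k)=k\log k$ if $k\in Q_{n_j}$ and $k>n_j^b$ for some $j$, and $S(k)=0$ otherwise. By \eqref{singular} the sum $C=\sum v_kS(k)$ is finite, so $g(s)\to C$.

In the sum $A(n_j)/n_j=\sum_kw_{n_j,k}S(k)$, the part $k\le n_j^b$ has lower limit at least $C$. This follows from Fatou's lemma, since $w_{n,k}\to v_k$. The other part tends to $1+\log(1/b)$ by \eqref{l4} and \eqref{singular}. Letting $b\downarrow1/2$, we get $K^*\ge1+\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpower}]
Subtracting $2c/\log2$ from $a_2$, we may assume that $c=0$. Then \eqref{AC} applies. A block with $M\le\sqrt n$ contributes $O(M^\theta n^{-1/2+\eps})$ to it, by (v). A block with $M>\sqrt n$ contributes $O(M^{\theta-1})$, by (i) and \eqref{v1}. Summing over the blocks proves the first assertion.

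Now fix $1/2<b<1$ and put $M=[n^b]$. By (iii), we have $w_{n,k}=o(v_k)$ for all but $o(M)$ of the integers $M\le k<2M$. Consider the Banach space of sequences $(S(k))_{k\ge2}$ with norm $\sup|S(k)|/k^\theta$. By \eqref{AC}, the functional $S\mapsto A(n)-Cn$ has norm $\gg n^{1-b(1-\theta)}/\log^2n$. Since $b$ may be arbitrarily close to $1/2$, the uniform boundedness principle rules out every exponent below $(1+\theta)/2$.

Suppose, lastly, that the implication holds for $\theta=0$. Fix $k\ge2$ and let $S(x)$ be $0$ for $x<k$ and $1$ for $x\ge k$, so that $g'(s)=-k^{-s}/\zeta(s)$. Then $\zeta(s)g(s)=\sum f(m)m^{-s}$ continues meromorphically to $\Re s>1/2$, and so does $g$. Hence all residues of $g'$ in that half-plane vanish. But at a zero $\rho$ of $\zeta$ the residue of $k^{-s}/\zeta(s)$ is $k^{-\rho}$ times a fixed nonzero polynomial in $\log k$, which cannot vanish for all $k$. So there is no zero with $\Re\rho>1/2$.
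\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmult}]
As in \cite{Z}, we may assume that $f(p)=1$ for $p>n$. Then
\[
g(s)=\prod_{p\le n}\frac{1-p^{-s}}{1-f(p)p^{-s}},\qquad
-\frac{g'(s)}{g(s)}=\sum_m\frac{(f(m)-1)\Lambda(m)}{m^s}.
\]
Multiplying the second identity by $\zeta(s)g(s)$ and comparing coefficients, we get $S(x)=\sum_m(f(m)-1)\Lambda(m)A(x/m)$. Since $|f(p^j)-1|\le j|f(p)-1|$,
\[
L:=\sum_m|f(m)-1|\Lambda(m)/m\le4\mu_n(1)\log n.
\]
Thus $|S(k)|\le Lk$, and Theorem \ref{Torder} gives $R_n\ll L/\log n$. For real $s\ge1$ we have $|g(s)|\le1$, and hence $|g'(s)|\le L$. So $|g(1+1/\log n)-g(1)|\le L/\log n$, and the estimate follows.

Now take $f(p)=0$ for $n/2<p\le n$ and $f(p)=1$ otherwise. By the prime number theorem, the difference in the theorem is asymptotic to $(\log2-\frac12)/\log n$, whereas $\mu_n(\alpha)\asymp(\log n)^{-1/\alpha}$. This excludes every $\alpha<1$.
\end{proof}

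\end{document}
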